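\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Act}{\mathcal{A}}

\begin{document}
\title{Energy Levels in Rational Symplectic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\subsection{Historical Overview}

By theorems of Hofer--Zehnder \cite{HZ1} and Struwe \cite{Str}, almost every compact regular energy level of a Hamiltonian on $\C^n$ carries a periodic orbit. Individual levels may carry none \cite{Gin}. The orbits come from two linked infinite dimensional cycles in the loop space. Lipyanskiy \cite{Lip} placed this argument inside a bordism theory of semi-infinite cycles. If there were no critical point, the gradient flow would carry one cycle arbitrarily far in action, and an intersection number forbids this.

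Suppose now that the Hamiltonian is periodic under a lattice $\Lambda\subset\C^n$, so that it lives on the torus $M=\C^n/\Lambda$. Call $M$ \textbf{rational} if the periods $\omega(\Lambda,\Lambda)$ of the symplectic form generate a discrete subgroup of $\R$, as they do for the standard torus. Zehnder \cite{Zeh} observed that an irrational torus can contain an interval of levels on which every orbit is a straight line of irrational slope. Herman \cite{Her} showed that the absence of periodic orbits can survive all $C^\infty$-small perturbations. Whether a rational torus can contain an interval of aperiodic levels is, as far as we know, open. So is the related question whether the standard torus has finite Hofer--Zehnder capacity \cite{HZ2}.

Some cases are understood. If a level in the standard torus lifts to a compact hypersurface in an infinite cyclic cover, the method of Floer, Hofer and Viterbo \cite{FHV} applies. In dimension four, stable hypersurfaces were treated by Hutchings and Taubes \cite{HT}. For Hamiltonians that separate a suitable pair of Lagrangian tori, Polterovich \cite{Pol} found invariant measures with nonzero rotation vector. Two questions remain:\\\\
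1. What can be said about actual orbits on almost every level of an arbitrary Hamiltonian on $M$?\\
2. How does the rationality of $M$ enter?\\\\
We show that on a rational torus almost every level has arbitrarily long orbit arcs that close up exactly in $2n-1$ of the $2n$ lattice coordinates, and that this property characterizes rational tori.

\begin{definition}
A \textbf{thickening} is a smooth embedding $\Sigma\times[a,b]\to M$, where $\Sigma$ is a nonempty closed manifold of dimension $2n-1$. Its \textbf{levels} are the hypersurfaces $\Sigma_c=\Sigma\times\{c\}$. We write $\psi^t$ for the Hamiltonian flow of the second coordinate, lifted to the preimage of the thickening in $\C^n$.
\end{definition}

\begin{definition}
Let $v\in\C^n$ be nonzero. A \textbf{$v$-chord} of $\Sigma_c$ is a pair $(z,t)$, with $z\in\C^n$ lying over $\Sigma_c$ and $t\neq0$, such that
$$\psi^t(z)=z+sv\qquad\text{for some }s\geq0.$$
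We call $|t|$ its \textbf{duration} and $s$ its \textbf{width}.
\end{definition}

A chord of width $0$ is a contractible periodic orbit. For $\gamma\in\Lambda$, a $\gamma$-chord of width $1$ is a periodic orbit in the class $\pm\gamma$. Let $\Lambda^*$ be the group of real linear functions on $\C^n$ with integer values on $\Lambda$. For $\ell\in\Lambda^*$, let $v_\ell$ be the constant Hamiltonian vector field of $\ell$.

\begin{theorem}\label{main}
For every lattice $\Lambda$ and every thickening in $M$ there is a nonzero $\ell\in\Lambda^*$, depending only on the homotopy class of $\Sigma\to M$, with the following property. For almost every $c\in[a,b]$ and every $m>0$, at least one of these holds:
\begin{enumerate}
\item[(a)] $\Sigma_c$ has a $v_\ell$-chord of width exactly $m$;
\item[(b)] $\Sigma_c$ has $v_\ell$-chords of width at most $m$ and arbitrarily large duration.
\end{enumerate}
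\end{theorem}

The theorem makes no assumption on $\Sigma$ or on the dynamics. Rationality enters only through the fact that it makes $v_\ell$ parallel to a lattice vector.

\begin{corollary}\label{char}
The torus $M$ is rational if and only if for every thickening there is a nonzero $\gamma\in\Lambda$ such that almost every level has $\gamma$-chords of arbitrarily large duration.
\end{corollary}

Say that a level is \textbf{dispersive} if $|\psi^t(z)-z|\to\infty$ as $|t|\to\infty$, uniformly for $z$ over that level. Zehnder's aperiodic levels are dispersive. The next result shows that a rational torus contains no interval of such levels.

\begin{corollary}\label{per}
Let $M$ be rational. For every thickening there are a nonzero $\gamma\in\Lambda$ and a constant $C$ such that:
\begin{enumerate}
\item Almost every dispersive level carries a periodic orbit in the class $\pm\gamma$.
\item Let $N\geq1$, and suppose that no level has a $\gamma$-chord of width at most $1$ and duration in $[N,CN^2]$. Then some level carries a periodic orbit in the class $\pm\gamma$ with period at most $N$.
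\end{enumerate}
\end{corollary}

These results fall short of almost existence of periodic orbits on rational tori. We have not excluded an aperiodic thickening on which (b) holds with widths strictly between $0$ and the first lattice value. We also make no claim about the Hofer--Zehnder capacity.

\subsection{An Outline of the Contents}

The proof follows the pattern of the last section of \cite{Lip}, with the action replaced by a closed one-form in the class of $\ell$. The absence of critical points lets us push a cycle arbitrarily far in the direction of $\ell$, and a twisted homology group forbids this. We use a finite dimensional model of the loop space and need no result of \cite{Lip}.

In section \ref{MainC} we choose $\ell$. The only input is that $\Sigma$ has smaller dimension than $M$. This forces its twisted homology to be nonzero along an algebraic curve of characters of $\Lambda$, and an end of the curve determines $\ell$. Rational directions of this kind go back to Bieri and Groves \cite{BG}. Their relation to Novikov homology \cite{Nov} was studied by Papadima and Suciu \cite{PS}.

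Section \ref{Loop} recalls Chaperon's broken trajectories \cite{Cha}, a version of the reduction of Conley and Zehnder \cite{CZ}. In section \ref{Shrink} we compute a sublevel set of the action by shrinking the time to zero. Section \ref{Crit} produces the critical point. The use of Novikov homology with generating functions is due to Sikorav \cite{Sik}. Our chords are leafwise intersections in the sense of Moser \cite{Mos}, here for translations that need be neither small nor Hamiltonian on $M$.

In section \ref{Chords} we deduce the results stated above. We pass to almost every level by steepening a Hamiltonian near a set of positive measure; compare \cite{HZ2,MS}. Two algebraic lemmas are proved in an appendix.

\section{Main Construction}\label{MainC}

\subsection{Twisted Homology}
Let $\F$ be the algebraic closure of $\Z/2$, let $R=\F[\Lambda]$ be the group ring, and let $\K=\F((u))$ be the field of Laurent series.

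\begin{definition}
A \textbf{character} is a homomorphism $g:\Lambda\to\K^\times$. Its \textbf{slope} is the element $\ell_g\in\Lambda^*$ that sends $\gamma\in\Lambda$ to the order of $g(\gamma)$ at $u=0$.
\end{definition}

Let $(Y,Y')$ be a pair of spaces with a map $\pi:Y\to M$. Pulling back $\C^n\to M$ gives a $\Lambda$-cover $(\tilde Y,\tilde Y')$ and an equivariant map $\tilde\pi:\tilde Y\to\C^n$. A character makes $\K$ an $R$-module, and we set
$$H_*(Y,Y';g)=H_*\big(C_*(\tilde Y,\tilde Y';\F)\otimes_R\K\big).$$

\subsection{Choosing the Direction}
The following two lemmas are proved in the appendix. The first provides a nonzero homology class, and the second says that such a class cannot be pushed to infinity along the slope.

\begin{lemma}\label{exist}
Let $Y$ be a nonempty finite complex of dimension less than $2n$, with a map to $M$. Then there is a character $g$ with $\ell_g\neq0$ and $H_*(Y;g)\neq0$.
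\end{lemma}

\begin{lemma}\label{vanish}
Let $(Y,Y')$ be a finite simplicial pair with a map $\pi:Y\to M$, and let $g$ be a character. Suppose that for every $D>0$ there is a $\Lambda$-equivariant self-map $P$ of $(\tilde Y,\tilde Y')$, equivariantly homotopic to the identity through maps of pairs, such that every $w\in\tilde Y$ satisfies
$$P(w)\in\tilde Y'\qquad\text{or}\qquad \ell_g(\tilde\pi P(w))\geq\ell_g(\tilde\pi w)+D.$$
Then $H_*(Y,Y';g)=0$.
\end{lemma}

We will prove Theorem \ref{main} with $\ell=\ell_g$, for any character $g$ of nonzero slope such that $H_*(\Sigma;g)\neq0$. By Lemma \ref{exist} there is at least one.

\begin{example}
Suppose $\Sigma$ divides $M$ into two compact domains $K$ and $K'$ with $\chi(K)\neq0$. For any nonzero $\ell\in\Lambda^*$ put $g(\gamma)=u^{\ell(\gamma)}$. Then $H_*(M;g)=0$, while $H_*(K;g)\neq0$ because its Euler characteristic is $\chi(K)$. The Mayer--Vietoris sequence gives $H_*(\Sigma;g)\neq0$. In this case Theorem \ref{main} holds for every nonzero $\ell\in\Lambda^*$.
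\end{example}

\section{Broken Loops in $\C^n$}\label{Loop}

\subsection{The Functional}
Write points of $\C^n$ as $z=(q,p)$. Let $G$ be a smooth $\Lambda$-periodic function, and let $\varphi^t$ be the flow on $\C^n$ of
$$\dot q=\partial_pG,\qquad \dot p=-\partial_qG.$$
With this convention $v_\ell=(\partial_p\ell,-\partial_q\ell)$.

Put $\varphi^\tau(q,p)=(Q,P)$. For small $\tau$ the map $(q,p)\mapsto(Q,p)$ is a diffeomorphism commuting with $\Lambda$. We may therefore define a $\Lambda$-periodic function
$$F_\tau(Q,p)=\int_0^\tau\big(G-(p(t)-p)\cdot\dot q(t)\big)\,dt,$$
where the integral is along the orbit of $(q,p)$. The first variation of the action gives $dF_\tau=(Q-q)\cdot dp+(p-P)\cdot dQ$. Hence $\varphi^\tau(q,p)=(Q,P)$ if and only if
\begin{equation}\label{gen}
Q=q+\partial_pF_\tau(Q,p),\qquad P=p-\partial_QF_\tau(Q,p).
\end{equation}
Moreover $F_\tau=\tau\hat F_\tau$, where $\hat F$ is smooth in all variables and $\hat F_0=G$.

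Fix an integer $k\geq1$ so large that this applies for $0\leq\tau\leq1/k$. For $\lambda\in[0,1]$ and points $z_j=(q_j,p_j)$, $0\leq j\leq k$, put $q_{k+1}=q_0$ and
$$S_\lambda(z_0,\dots,z_k)=\sum_{j=0}^kp_j\cdot(q_j-q_{j+1})+\sum_{j=0}^{k-1}F_{\lambda/k}(q_{j+1},p_j).$$
We use the linear coordinates
$$x=(q_0,p_k)\in\C^n,\qquad y=(q_j-q_{j+1},\,p_j-p_k)_{0\leq j<k}\in\R^{2nk}.$$
The first sum equals $B(y)=\sum_{j<k}(p_j-p_k)\cdot(q_j-q_{j+1})$, a nondegenerate quadratic form of index $nk$. Also $(q_{j+1},p_j)=x+L_jy$ for linear maps $L_j$. Thus
\begin{equation}\label{form}
S_\lambda(x,y)=B(y)+\frac{\lambda}{k}\sum_{j=0}^{k-1}\hat F_{\lambda/k}(x+L_jy),
\end{equation}
and $S_\lambda$ descends to $M\times\R^{2nk}$. For $\ell\in\Lambda^*$, we write $d\ell$ for the closed one-form $d(\ell(x))$ on this space.

\subsection{Its Critical Points}

\begin{lemma}\label{zeros}
Let $s\in\R$. On $\C^n\times\R^{2nk}$, the zeros of $dS_\lambda-s\,d\ell$ are the sequences $z_j=\varphi^{j\lambda/k}(z)$ for which $\varphi^\lambda(z)=z+sv_\ell$. At such a zero,
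$$S_\lambda=\lambda G(z)-\int_0^\lambda(p(t)-p(\lambda))\cdot\dot q(t)\,dt.$$
\end{lemma}

\begin{proof}
For $j<k$, the vanishing of the derivatives in $p_j$ and $q_{j+1}$ is equation \eqref{gen} for the pair $z_j,z_{j+1}$. The derivatives in $p_k$ and $q_0$ give
$$q_k-q_0=s\,\partial_p\ell,\qquad p_k-p_0=-s\,\partial_q\ell,$$
that is, $z_k=z_0+sv_\ell$. For $j<k$, the quantity $F_{\lambda/k}(q_{j+1},p_j)+p_j\cdot(q_j-q_{j+1})$ is the integral of $G\,dt-p\cdot dq$ along the orbit from $z_j$ to $z_{j+1}$. Summing over $j$ and adding the remaining term $p_k\cdot(q_k-q_0)$ gives the formula.
\end{proof}

We denote the value for $\lambda=1$ by
$$\Act(z)=G(z)-\int_0^1(p(t)-p(1))\cdot\dot q(t)\,dt.$$
If the orbit arc from $z$ to $\varphi^1(z)$ has length at most $L$, then
\begin{equation}\label{area}
|\Act(z)-G(z)|\leq L^2.
\end{equation}

\section{Shrinking the Time}\label{Shrink}

\begin{definition}
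A smooth function $G:M\to[0,A]$ is \textbf{admissible} of height $A>0$ if its only critical values are $0$ and $A$, and its flow on $\C^n$ has no nonconstant closed orbit of period at most $1$.
\end{definition}

Let $G$ be admissible, and fix $\rho>0$. Put
$$K=\{G\leq A/2\},\qquad X=\{S_1\leq A/2\},\qquad X'=\{S_1\leq-\rho\}.$$

\begin{lemma}\label{model}
There are a finite simplicial pair $(Y,Y')$ with a map to $M$, and maps of pairs
$$i:(Y,Y')\to(X,X'),\qquad r:(X,X')\to(Y,Y'),$$
with the following properties. They have equivariant lifts satisfying $\tilde r\circ\tilde\imath=\mathrm{id}$, and each lift changes the projection to $\C^n$ by a bounded amount. For every character $g$,
$$H_*(Y,Y';g)\cong H_{*-nk}(K;g).$$
\end{lemma}

\begin{proof}
For $\mu\in[0,1]$ set
$$\hat S_\mu(x,y)=B(y)+\frac1k\sum_{j=0}^{k-1}\hat F_{\mu^2/k}(x+\mu L_jy).$$
Then $\hat S_0=G(x)+B(y)$ and $\hat S_1=S_1$. By \eqref{form}, we have $\hat S_\mu(x,y)=\mu^{-2}S_{\mu^2}(x,\mu y)$ for $\mu>0$. Admissibility and Lemma \ref{zeros} with $s=0$ show that the critical values of every $\hat S_\mu$ lie in $\{0,A\}$.

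The function $\hat S_\mu-B$ and its gradient are uniformly bounded, and $|\partial_\mu\hat S_\mu|\leq \mathrm{const}\cdot(1+|y|)$. Since $B$ is nondegenerate, $|\nabla\hat S_\mu|$ is at least a positive multiple of $|y|$ for large $|y|$. Choose a smooth $\beta:\R\to[0,1]$ equal to $1$ near $-\rho$ and $A/2$, and equal to $0$ near $0$ and $A$. The time-dependent vector field
$$-\beta(\hat S_\mu)\,\partial_\mu\hat S_\mu\,\frac{\nabla\hat S_\mu}{|\nabla\hat S_\mu|^2}$$
is smooth and bounded. Along its flow, $\hat S_\mu$ has derivative $(1-\beta(\hat S_\mu))\,\partial_\mu\hat S_\mu$, so the levels $-\rho$ and $A/2$ are preserved. Its time-one map $h$ therefore takes
$$(X_0,X_0')=\big(\{G+B\leq A/2\},\{G+B\leq-\rho\}\big)$$
diffeomorphically to $(X,X')$. The lift of $h$ given by the flow moves points a bounded distance.

Write $B=|y^+|^2-|y^-|^2$ with $y^\pm\in\R^{nk}$, and define
\begin{align*}
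Y&=\{y^+=0,\ G(x)-A/2\leq|y^-|^2\leq G(x)+\rho\},\\
Y'&=\{y^+=0,\ |y^-|^2=G(x)+\rho\}.
\end{align*}
Then $Y$ is a compact smooth manifold with boundary and $Y'$ is a union of boundary components, so the pair can be triangulated. Define a retraction $r_0:(X_0,X_0')\to(Y,Y')$ by setting $y^+$ to zero, and shortening $y^-$ radially to length $\sqrt{G(x)+\rho}$ whenever it is longer. It does not change $x$. Take $i=h|_Y$ and $r=r_0\circ h^{-1}$.

Finally, $H_*(Y,Y';g)$ is the twisted Borel--Moore homology of $Y\setminus Y'$. The part of $Y\setminus Y'$ over $K$ is a closed subset homeomorphic to $K\times\R^{nk}$. Its complement is homeomorphic to $(M\setminus K)\times S^{nk-1}\times[0,1)$, whose Borel--Moore homology vanishes because of the last factor. Both homeomorphisms respect the projection to $M$, so the stated isomorphism follows from the long exact sequence.
\end{proof}

\section{The Existence of a Critical Point}\label{Crit}

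\begin{theorem}\label{crit}
Let $G$ be admissible of height $A$. Let $g$ be a character of slope $\ell\neq0$ with $H_*(\{G\leq A/2\};g)\neq0$, and let $m>0$. Then there are $z\in\C^n$ and $s\in[0,m]$ with
$$\varphi^1(z)=z+sv_\ell,$$
such that $s=m$ or $\Act(z)=A/2$.
\end{theorem}

\begin{proof}
Suppose not. Write $S=S_1$ and $\eta=dS-m\,d\ell$. By Lemma \ref{zeros}, the form $\eta$ has no zeros, and on the level $\{S=A/2\}$ no convex combination of $dS$ and $\eta$ vanishes.

We construct a bounded smooth vector field $W$ on $M\times\R^{2nk}$, and choose $\rho>0$, so that
\begin{equation}\label{W}
\eta(W)\leq-1\ \text{ everywhere},\qquad dS(W)<0\ \text{ on }\{S=A/2\}\cup\{S=-\rho\}.
\end{equation}
By \eqref{form} there is $y_0$ such that, for $|y|\geq y_0$, the field $W_\infty=-\nabla B/|\nabla B|$ satisfies $\eta(W_\infty)=dS(W_\infty)\leq-1$. Choose $\rho$ so that $S>-\rho$ on the compact set $\{|y|\leq y_0+1\}$. At each point of this set there is a tangent vector on which $\eta<-1$. If the point lies on $\{S=A/2\}$, we can also require $dS<0$, since the segment joining the covectors $dS$ and $\eta$ misses the origin. Each such vector extends to a local field satisfying \eqref{W}. The conditions \eqref{W} are convex, so a partition of unity glues finitely many of these fields and $W_\infty$ to give $W$.

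The flow $\theta_\tau$ of $W$ is complete. For $\tau\geq0$ it maps each of $X$ and $X'$ into itself. On the cover, $S-m\ell(x)$ drops by at least $\tau$ in time $\tau$. So if $w\in\tilde X$ and $\tilde\theta_\tau(w)\notin\tilde X'$, then
$$m\,\ell\big(x(\tilde\theta_\tau w)\big)-m\,\ell\big(x(w)\big)\geq\tau+S(\tilde\theta_\tau w)-S(w)\geq\tau-\rho-A/2.$$
Let $(Y,Y')$, $i$ and $r$ be as in Lemma \ref{model}. The maps $P=\tilde r\circ\tilde\theta_\tau\circ\tilde\imath$ are equivariantly homotopic to the identity of $(\tilde Y,\tilde Y')$. The maps $\tilde\imath$ and $\tilde r$ change $\ell(x)$ by an amount bounded independently of $\tau$. Hence, for any $D$, the map $P$ satisfies the hypothesis of Lemma \ref{vanish} once $\tau$ is large. Thus $H_*(Y,Y';g)=0$. By Lemma \ref{model} this contradicts $H_*(\{G\leq A/2\};g)\neq0$.
\end{proof}

\section{The Existence of Chords}\label{Chords}

Fix a thickening, and a character $g$ of slope $\ell\neq0$ with $H_*(\Sigma;g)\neq0$. Unless stated otherwise, chords are $v_\ell$-chords. Let $C_0$ be the maximal speed of the flow $\psi^t$. We use three elementary facts.

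\begin{enumerate}
\item[(F1)] For a compact set $Q\subset[0,\infty)\times(0,\infty)$, the levels having a chord whose (width, duration) lies in $Q$ form a closed subset of $[a,b]$. This follows from compactness of the thickening.
\item[(F2)] For fixed $m>0$, the durations of chords of width $0$ or $m$ have a positive lower bound. For width $m$ one can take $m|v_\ell|/C_0$. For width $0$, use that the vector field is nowhere zero and uniformly continuous.
\item[(F3)] A chord of width $0$ can be iterated. It gives chords of width $0$ whose durations are all the positive integer multiples of its own.
\end{enumerate}

\subsection{Choosing the Hamiltonian}

\begin{lemma}\label{three}
Let $m,N,\delta>0$. Let $I_1,I_2\subset(a,b)$ be disjoint closed intervals, and let $E_j$ be a compact subset of the interior of $I_j$ with measure at least $\delta$. Put
$$A=2N(b-a)+2C_0^2N^2+1,\qquad T=N+A/\delta.$$
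Then at least one of the following exists:
\begin{enumerate}
\item[(i)] a chord of width $0$ or $m$ and duration at most $N$, on a level in $I_1\cup I_2$;
\item[(ii)] a chord of width at most $m$ and duration exactly $N$, on a level in $I_1\cup I_2$;
\item[(iii)] a chord of width at most $m$ and duration in $[N,T]$, on a level in $E_1\cup E_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose none exists, and let $I_1$ lie to the left of $I_2$. Let $U\subset(a,b)$ be the set of levels having no chord of width at most $m$ and duration in $[N,T]$. It is open by (F1), and it contains $E_1\cup E_2$.

Choose an open interval $J_j\supset E_j$ whose closure lies in the interior of $I_j$. Let $h_j^0:\R\to[0,N]$ be smooth, positive exactly on the interior of $I_j$, and equal to $N$ on $J_j$. Let $\kappa_j:\R\to[0,1]$ be smooth, supported in $U\cap J_j$, and equal to $1$ on $E_j$. Since $\int h_j^0\leq A$ and $\int\kappa_j\geq\delta$, there is $\tau_j\in[0,T-N]$ such that
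$$h_j=h_j^0+\tau_j\kappa_j$$
has integral $A$. Note that $h_j\leq T$, that $h_j\geq N$ on $J_j$, and that $h_j\leq N$ outside $U\cap J_j$. Put
$$f(c)=A+\int_a^c(h_2-h_1).$$
Define $G=f(c)$ on $\Sigma_c$, and $G=A$ outside the thickening. This is a smooth function $M\to[0,A]$ with critical values $0$ and $A$. Over $\Sigma_c$ its flow is $\varphi^t=\psi^{tf'(c)}$.

A nonconstant closed orbit of $\varphi^t$ of period at most $1$ is a chord of width $0$ and duration at most $|f'(c)|$, on a level $c\in I_1\cup I_2$. A duration at most $N$ would give (i). A larger duration lies in $[N,T]$ and forces $c\in U$, contrary to the definition of $U$. So $G$ is admissible. The set $\{G\leq A/2\}$ is the product of $\Sigma$ with a closed interval, so its homology twisted by $g$ is nonzero. Theorem \ref{crit} now gives $z$ and $s\in[0,m]$ with $\varphi^1(z)=z+sv_\ell$, such that $s=m$ or $\Act(z)=A/2$.

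If $z$ is a critical point of $G$, then $s=0$ and $\Act(z)\in\{0,A\}$, which is impossible. Hence $z$ lies over a level $c$ in the interior of some $I_j$, and $(z,f'(c))$ is a chord of width $s$ and duration $h_j(c)$. This duration is not $N$, since (ii) fails. It is not greater than $N$, since then $c\in U$. So $h_j(c)<N$, and $s\neq m$ because (i) fails.

It follows also that $c\notin J_j$. On each component of $I_j\setminus J_j$ we have $|f'|\leq N$, and $f$ equals $0$ or $A$ at the outer endpoint. So $G(z)$ is within $N(b-a)$ of $0$ or $A$. By \eqref{area}, $\Act(z)$ is within
$$N(b-a)+C_0^2N^2<A/2$$
of $0$ or $A$. Thus $\Act(z)\neq A/2$, a contradiction.
\end{proof}

\subsection{Concluding the Proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m,N>0$, let $E(m,N)\subset(a,b)$ be the set of levels that have no chord of width $m$, and no chord of width at most $m$ and duration at least $N$. It is a Borel set by (F1). We claim that it has measure zero.

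Otherwise there are distinct points $c_1,c_2\in E(m,N)$, every neighborhood of which meets $E(m,N)$ in positive measure. By (F3), these two levels have no chord of width $0$. By (F1) and (F2), they have disjoint closed interval neighborhoods $I_1,I_2\subset(a,b)$ on which (i) and (ii) of Lemma \ref{three} fail. Choose compact sets $E_j\subset E(m,N)$ of positive measure in the interior of $I_j$. Then (iii) fails too, contradicting the lemma.

Let $c\in(a,b)$ lie outside all the sets $E(m',N)$ with $m'$ and $N$ positive rationals. This excludes only a null set. Let $m>0$, and suppose (b) fails at $c$. Then, for some integer $N$, all chords of $\Sigma_c$ of width at most $m$ have duration less than $N$. For each positive rational $m'\leq m$ we have $c\notin E(m',N)$, so $\Sigma_c$ has a chord of width $m'$. As $m'\to m$, a subsequence of these chords converges modulo $\Lambda$ to a chord of width $m$. Hence (a) holds.
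\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
Suppose $M$ is rational. The isomorphism $\ell\mapsto v_\ell$ is then a real multiple of a map with rational matrix in bases of $\Lambda^*$ and $\Lambda$. So $\gamma=m_0v_\ell\in\Lambda$ for some $m_0>0$, and $\gamma$-chords are the same as $v_\ell$-chords, with widths divided by $m_0$. Take a level as in Theorem \ref{main}. Either (b) holds for some $m$, or (a) holds for all $m$. A chord of width $m$ has duration at least $m|v_\ell|/C_0$, so the durations are unbounded in both cases.

For the converse, consider a thickening by level sets of a nonzero $\ell\in\Lambda^*$, viewed as a map $M\to\R/\Z$. Every displacement $\psi^t(z)-z$ with $t\neq0$ is a nonzero multiple of $v_\ell$. The hypothesis therefore makes every $v_\ell$ parallel to a lattice vector. For a basis $\ell_1,\dots,\ell_{2n}$ of $\Lambda^*$, write $v_{\ell_j}=r_j\gamma_j$ with $r_j\in\R$ and $\gamma_j\in\Lambda$. The $\gamma_j$ are linearly independent. For $j>1$ the vector $v_{\ell_1+\ell_j}=r_1\gamma_1+r_j\gamma_j$ is parallel to a lattice vector, so $r_j/r_1$ is rational. Thus $\ell\mapsto v_\ell/r_1$ has a rational matrix. So does its inverse, which is $r_1\omega$ up to sign. Hence $M$ is rational.
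\end{proof}

\begin{proof}[Proof of Corollary \ref{per}]
Take $\gamma=m_0v_\ell$ as above. Alternative (b) never holds on a dispersive level, so part (1) is Theorem \ref{main} with $m=m_0$.

For part (2), apply Lemma \ref{three} with $m=m_0$ and with $I_j$ and $E_j$ fixed intervals. There is $C\geq2$, independent of $N\geq1$, such that $T\leq CN^2$. The hypothesis rules out (ii) and (iii). It also rules out a chord of width $0$ and duration at most $N$, since some iterate would have duration in $[N,2N]$. What remains of (i) is a chord of width $m_0$ and duration at most $N$. This is the required periodic orbit.
\end{proof}

\section{Appendix: Characters and Their Slopes}

The dimension count in the next proof is a special case of the acyclicity lemma of Peskine and Szpiro \cite{PSz}.

\begin{proof}[Proof of Lemma \ref{exist}]
The cellular complex $C$ of $\tilde Y$ consists of finitely generated free $R$-modules in degrees $0,\dots,2n-1$. Let $Z$ be the support of $H_*(C)$, a closed subset of the algebraic torus $\operatorname{Spec}R$. By Nakayama's lemma, applied to the lowest nonzero homology of the localized complex, a prime lies in $Z$ exactly when $C$ tensored with its residue field is not acyclic. In particular, $Z$ contains the augmentation ideal $\mathfrak m$, since $H_0(Y;\F)\neq0$.

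We claim that $Z$ has positive dimension. Otherwise $H_*(C_{\mathfrak m})$ is nonzero and has finite length. Let $j\geq0$ be its top degree. The ring $R_{\mathfrak m}$ is regular of dimension $2n$. Let $\mathcal K$ be the Koszul resolution of its residue field, in degrees $0,\dots,2n$. The homology of $C_{\mathfrak m}\otimes\mathcal K$ in degree $j+2n$ is the submodule of $H_j(C_{\mathfrak m})$ annihilated by $\mathfrak m$. This is nonzero because the module has finite length. But $C_{\mathfrak m}\otimes\mathcal K$ is quasi-isomorphic to $C\otimes_R\F$, which vanishes in degrees $\geq2n$. This contradiction proves the claim.

So $Z$ contains an irreducible curve $\Gamma$, and $C\otimes_R\F(\Gamma)$ is not acyclic. Some $\gamma\in\Lambda\subset R$ is a nonconstant function on $\Gamma$. It therefore vanishes at some point of the smooth projective model of $\Gamma$. Laurent expansion at that point embeds $\F(\Gamma)$ in $\K$. The resulting character $g:\Lambda\to\K^\times$ has $\ell_g(\gamma)>0$, and
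$$H_*(Y;g)=H_*\big(C\otimes_R\F(\Gamma)\big)\otimes_{\F(\Gamma)}\K$$
is nonzero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vanish}]
Choose a lift $\sigma_i$ of each simplex of $Y$ not contained in $Y'$, and choose $B_0$ such that $|\ell_g\circ\tilde\pi|\leq B_0$ on all these lifts. They form an $R$-basis of $C_*(\tilde Y,\tilde Y';\F)$. Take $D>4B_0$, and let $P$ be the corresponding map. After subdividing the source, choose an equivariant simplicial approximation of $P$. It sends each point $w$ into the smallest closed simplex containing $P(w)$. It induces an $R$-linear chain map $P_\#$ that is chain homotopic to the identity.

Suppose $\gamma\sigma_j$ occurs in $P_\#(\sigma_i)$. Then, for some $w\in\sigma_i$, the simplex $\gamma\sigma_j$ is a face of the smallest closed simplex containing $P(w)$. In particular $P(w)\notin\tilde Y'$, so $\ell_g(\tilde\pi P(w))\geq D-B_0$. The function $\ell_g\circ\tilde\pi$ varies by at most $2B_0$ on that simplex, and it is at most $\ell_g(\gamma)+B_0$ on $\gamma\sigma_j$. Hence
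$$\ell_g(\gamma)\geq D-4B_0>0.$$
After applying $g$, all entries of the matrix of $P_\#$ lie in $u\,\F[[u]]$. So $1-P_\#$ is an automorphism of the twisted complex. It is also null-homotopic, and therefore the complex is acyclic.
\end{proof}

\end{document}
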